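# A direct proof of the index formula for toric Reeb orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu, Macarini and Moreira computed the Conley–Zehnder index of the non-contractible closed Reeb orbits of a Gorenstein toric contact manifold by reducing to the contractible case. We prove their theorem directly, for all closed orbits at once. A frame along the orbit, completed by a canonical normal frame, is a path in $SU(d)$, and the theorem follows from one matrix identity for this path. We also give short derivations of their two families of examples.

## 1. The theorem

### Setting

Let $n\ge1$ and let $C=\{x\in\mathbb R^{n+1}:\langle x,\nu_j\rangle\ge0,\ 1\le j\le d\}$ be a good cone with primitive facet normals $\nu_j\in\mathbb Z^{n+1}$. Thus $C$ is strictly convex, and each face of codimension $k\le n$ lies in exactly $k$ facets, whose normals are part of a basis of $\mathbb Z^{n+1}$. For $y\in\mathbb R^d$ put
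$$\beta y=\sum_j y_j\nu_j,\qquad e(y)=\operatorname{diag}(e^{2\pi iy_1},\dots,e^{2\pi iy_d})\in\mathbb T^d,$$
and define
$$K=\{e(y):\beta y\in\mathbb Z^{n+1}\},\qquad 
S=\Big\{z\in\mathbb C^d:|z|=1,\ \sum_j y_j|z_j|^2=0\text{ for all }y\in\ker\beta\Big\}.$$
Equivalently, $z\in S$ when $|z_j|^2=\langle x,\nu_j\rangle$ for all $j$, for some $x$ in the polytope $P=\{x\in C:\sum_j\langle x,\nu_j\rangle=1\}$.

The group $K$ acts freely on $S$. The *good toric contact manifold* of $C$ is $M^{2n+1}=S/K$, with the contact structure $\xi$ induced by $\lambda=\frac12\operatorname{Re}\langle iz,dz\rangle$; see [L1].

The *toric contact forms* are $\alpha=\lambda/H$, where $H=\pi\langle x,\nu\rangle$ and $\nu\in\mathbb R^{n+1}$ is any vector making $H$ positive. The Reeb flow of $\alpha$ is induced by $e(ta)$, for any $a$ with $\beta a=\nu$. More generally, a *lift* of the Reeb flow is any linear unitary flow $\varphi_t$ that commutes with $K$ and induces the Reeb flow.

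We assume that $M$ is *Gorenstein*, that is, $c_1(\xi)=0$. Then $K\subset SU(d)$, a standard fact that we reprove in Step 2. This says that $\sum y_j$ is an integer whenever $\beta y$ is integral. So $h(\beta y)=\sum y_j$ defines an integral linear function on $\mathbb R^{n+1}$, with
$$h(\nu_1)=\dots=h(\nu_d)=1.$$
In the coordinates of a toric diagram, where $\nu_j=(v_j,1)$, the function $h$ is the last coordinate.

### The index

Write $\mu$ for the Robbin–Salamon index of a symplectic path [RS]. It equals the Conley–Zehnder index when the path is nondegenerate. We use only these properties:

* it is invariant under conjugation and under homotopy with fixed endpoints;
* it is additive under direct sums;
* the path $e^{2\pi ist}$, $0\le t\le1$, has index $\rho(s):=\lfloor s\rfloor+\lceil s\rceil$.

To define the index of a closed orbit $\gamma$, choose a compatible Hermitian structure on $\xi$ and a unit section $\sigma$ of $\Lambda^n_{\mathbb C}\xi$. Take a periodic unitary frame $u$ of $\xi$ along $\gamma$ with $u_1\wedge\dots\wedge u_n=\sigma$. Then $\mu(\gamma)$ is the index of the linearized flow in this frame. It depends only on $\gamma$ and the homotopy class of $\sigma$. Working in the symplectization adds an identity block and gives the same number.

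### Statement

**Theorem 1.** *Let $\varphi_t$ be a lift of a toric Reeb flow on a Gorenstein toric contact manifold. Let $\gamma(t)=[\varphi_tz]$, $0\le t\le\tau$, be a closed orbit, possibly non-contractible, multiply covered or degenerate. Define $g\in K$ by $\varphi_\tau z=gz$.*

**(a)** *For every path $\psi:[0,\tau]\to SU(d)$ from $I$ to $g$,*
$$\mu(\gamma)=\mu\big(\psi(t)^{-1}\varphi_t\big).$$

**(b)** *Let $J=\{j:z_j=0\}$. One can write*
$$\tau\nu=w+\sum_{j\in J}c_j\nu_j,\qquad w\in\mathbb Z^{n+1},\quad c_j\in\mathbb R,\tag{1}$$
*and for every such expression*
$$\mu(\gamma)=2h(w)+\sum_{j\in J}\rho(c_j).\tag{2}$$

**(c)** *Let $\gamma$ be the simple orbit over an edge of $C$, with $J=\{1,\dots,n\}$. Complete $\nu_1,\dots,\nu_n$ to a basis of $\mathbb Z^{n+1}$ by a vector $\eta$ with $h(\eta)=1$, and write $\nu=\sum_{j=1}^n b_j\nu_j+b\eta$. Every nondegenerate iterate $\gamma^N$ satisfies*
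$$\mu_{CZ}(\gamma^N)=2\left(\sum_{j=1}^n\left\lfloor N\frac{b_j}{|b|}\right\rfloor+N\frac b{|b|}\right)+n .$$

Parts (a) and (c) are the main result of [AMM1], namely its Proposition 3.1 and the formula that concludes its Section 3. Part (b) is a form of that formula which also covers degenerate orbits.

### Previous proofs, and what is new

Abreu and Macarini [AM1] treated contractible orbits. They lift the orbit to a closed orbit in $\mathbb C^d$, using that the moment level set is simply connected. They then apply a lemma on the invariance under symplectic reduction of the index defined by capping discs [AM1, Lemma 3.4]. The parity and mean index of non-contractible orbits were found in [AM2].

The proof in [AMM1] builds on the contractible case. It passes to a contractible iterate $\gamma^m$, chooses a lift with $g^m=I$, and extends two trivializations along the iterate. It compares them by the lemma of [AM1]. Finally it shows that the Maslov index of their transition loop is $m$ times the one for $\gamma$.

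The same method is extended to torsion $c_1$ in [AMM2]. There are also separate index computations for quotient singularities [MR, GZ] and for periodic Reeb flows [H, LZ]. I know of no other proof of the general theorem.

The new contribution is the proof in Section 2. It keeps one idea from the earlier ones, the framing of the normal bundle by the group action. (Computing an index in an ambient vector space goes back at least to [U].) The new observation is that the completed frame, normalized to be unitary with determinant one, *is itself an admissible path $\psi$*. For this $\psi$, the two paths in (a) are conjugate up to an identity block, so no trivializations need to be compared.

The proof therefore does not use the contractible case, the reduction lemma, capping discs, a contractible iterate, or Maslov indices of transition loops. Nor does it use the simple connectivity of the level set or the finiteness of $\pi_1(M)$.

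## 2. Proof of Theorem 1

### Step 1. The normal frame

Fix a basis $Y_1,\dots,Y_{d-n-1}$ of $\ker\beta$, viewed as real diagonal matrices. For $z\in S$ consider the vectors
$$z,\ Y_1z,\ \dots,\ Y_{d-n-1}z .$$
They are independent over $\mathbb R$, because $K$ acts freely and $Y_lz\perp z$. Their Hermitian products are real, so they are also independent over $\mathbb C$. Let $F(z)$ be the $d\times(d-n)$ matrix obtained from them by Gram–Schmidt, and let $\xi_z\subset\mathbb C^d$ be their Hermitian orthogonal complement.

The space $T_zS\cap\ker\lambda$ is the real orthogonal complement of $z$, $iz$ and the $Y_lz$. The tangent space of the $K$-orbit is spanned by the $iY_lz$. So $\xi_z$ projects isomorphically onto $\xi_{[z]}$. Under this identification $d\alpha$ is the standard symplectic form divided by $H$. Since $H$ is constant along Reeb orbits, we may compute indices in frames that are unitary for the standard Hermitian product.

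A unitary matrix $k$ that commutes with $K$ commutes with every $Y_l$. Hence it preserves $S$, and
$$F(kz)=kF(z),\qquad \xi_{kz}=k\,\xi_z.\tag{3}$$
For $k\in K$, the vectors $v\in\xi_z$ and $kv\in\xi_{kz}$ represent the same vector of $\xi$. The linearized Reeb flow is $\varphi_t:\xi_z\to\xi_{\varphi_tz}$.

### Step 2. Normalizing $\sigma$

Define $f:S\to U(1)$ by
$$f(z)=\det\big(u\mid F(z)\big),$$
where $u$ is any unitary frame of $\xi_z$ whose wedge product represents $\sigma$. By (3), $f(kz)=\det(k)f(z)$ for $k\in K$.

We claim that *$K\subset SU(d)$, and that $f\equiv1$ after a homotopy of $\sigma$*. This amounts to two standard facts presupposed in [AMM1]: that $\psi$ exists, and that the choice of $\sigma$ is immaterial. We include a proof for completeness.

The map
$$Q:P\times\mathbb T^d\to S,\qquad Q(x,k)=k\cdot\big(\sqrt{\langle x,\nu_j\rangle}\,\big)_{j=1}^d,$$
is a continuous surjection of compact spaces with connected fibres. It collapses the $j$-th circle of $\mathbb T^d$ when $x$ lies in the $j$-th facet. So $f\circ Q$ has degree zero on each of these circles and, as $P$ is convex, has a continuous argument. This argument is constant on the fibres of $Q$. Thus $f=e^{i\phi}$ for a continuous $\phi:S\to\mathbb R$.

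For $k\in K$, the function $\phi(kz)-\phi(z)$ is an argument of $\det k$, so it is constant on the connected space $S$. It is $\le0$ at a maximum of $\phi$ and $\ge0$ at a minimum, so it vanishes. Hence $\det k=1$ and $\phi$ descends to $M$. The required homotopy is $e^{-is\phi}\sigma$, $0\le s\le1$.

### Step 3. Proof of (a)

Let $u(t)$ be the frame that defines $\mu(\gamma)$, viewed as a frame of $\xi_{\varphi_tz}$, and let $\Phi(t)$ be the linearized flow in this frame. Periodicity of the frame and the definition of $\Phi$ read
$$u(\tau)=g\,u(0),\qquad \varphi_t\,u(0)=u(t)\,\Phi(t).$$
Put $E(t)=\big(u(t)\mid F(\varphi_tz)\big)$. This matrix lies in $SU(d)$ by Step 2. By (3),
$$E(\tau)=gE(0),\qquad \varphi_tE(0)=E(t)\,\big(\Phi(t)\oplus I_{d-n}\big).$$
So $\psi_0(t)=E(t)E(0)^{-1}$ is a path in $SU(d)$ from $I$ to $g$, and
$$\boxed{\ \psi_0(t)^{-1}\varphi_t=E(0)\,\big(\Phi(t)\oplus I_{d-n}\big)\,E(0)^{-1}.\ }\tag{4}$$
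The right side has index $\mu(\Phi)=\mu(\gamma)$, which proves (a) for $\psi_0$. Any other $\psi$ is homotopic to $\psi_0$ with fixed endpoints, because $SU(d)$ is simply connected. This proves (a).

### Step 4. Proof of (b) and (c)

Take $\varphi_t=e(ta)$. The diagonal matrix $g^{-1}\varphi_\tau$ fixes $z$, so it equals $e(c)$ for some $c\in\mathbb R^d$ supported in $J$. The condition $g=e(\tau a-c)\in K$ is exactly (1).

Conversely, suppose (1) holds, and put $c_j=0$ for $j\notin J$. Then $e(\tau a-c)$ lies in $K$ and sends $z$ to $\varphi_\tau z$. So the flow line closes at time $\tau$, and $g=e(\tau a-c)$ by freeness.

The coordinates of $\tau a-c$ add up to the integer $h(w)$. Choose $m\in\mathbb Z^d$ with the same sum. Then $\psi(t)=e\big(\frac t\tau(\tau a-c-m)\big)$ is a path in $SU(d)$ from $I$ to $g$, and $\psi(t)^{-1}\varphi_t=e\big(\frac t\tau(c+m)\big)$. By (a),
$$\mu(\gamma)=\sum_{j=1}^d\rho(c_j+m_j)=2h(w)+\sum_{j\in J}\rho(c_j).$$
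This proves (b).

In (c), we have $b\ne0$ because $H>0$, and (1) is solvable exactly when $\tau b\in\mathbb Z$. So for $\gamma^N$ we may take
$$\tau=\frac N{|b|},\qquad w=N\frac b{|b|}\,\eta,\qquad c_j=N\frac{b_j}{|b|}.$$
By (4), $\Phi(\tau)\oplus I_{d-n}$ is conjugate to $e(c)$. Thus $\gamma^N$ is nondegenerate exactly when none of $c_1,\dots,c_n$ is an integer. In that case $\rho(c_j)=2\lfloor c_j\rfloor+1$, and (2) gives (c). $\qquad\blacksquare$

**Remark.** The proof also covers the $\mathbb Q$-Gorenstein setting of [AMM2], where only a multiple $rh$ of $h$ is integral. There the index is $1/r$ times the index of the linearized flow on $\xi^{\oplus r}$; see [M, §4]. Run Steps 1–4 in $(\mathbb C^d)^{\oplus r}$, with normal frame $F(z)^{\oplus r}$ and with $m\in\mathbb Z^{rd}$ of sum $rh(w)$. Dividing by $r$ gives (2) unchanged.

## 3. The examples

The proof of the main theorem is complete. This section recovers the examples of [AMM1] from it, without taking a limit of Reeb vectors.

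### Counting orbits

Assume that the coordinates of $\nu$ are independent over $\mathbb Q$, and put $\deg\gamma=\mu(\gamma)+n-2$. Let $\mathcal N=\sum_j\mathbb Z\nu_j$ and $C^\vee=\sum_j\mathbb R_{\ge0}\nu_j$. Since $H>0$, the vector $\nu$ lies in the interior of $C^\vee$.

By Lerman [L2], the connecting map $\pi_1(M)\to\pi_0(K)\cong\mathbb Z^{n+1}/\mathcal N$ of the bundle $S\to M$ is an isomorphism. It sends $\gamma$ to the component of $g$, which is the class of the vector $w$ in (1).

The next statement is the star-subdivision count of [AMM2], carried out one homotopy class at a time.

**Corollary 2.** *For each class $\kappa\in\mathbb Z^{n+1}/\mathcal N$,*
$$\sum_{[\gamma]=\kappa}X^{1+\frac12\deg\gamma}=(1-X)^n\sum_{w\in\kappa\,\cap\,\operatorname{int}C^\vee}X^{h(w)}.\tag{5}$$

*Proof.* The vector $\nu$ lies in no rational hyperplane. So in any relation (1) with $\tau>0$ we have $|J|=n$, and no $c_j$ is an integer. In particular, every closed orbit is an iterate of the circle over an edge. For given $J$ and $\tau$, the $c_j$ are unique modulo $\mathbb Z$, because the $\nu_j$, $j\in J$, are part of a basis.

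Normalize so that $-1<c_j<0$. The closed orbits over the edge $J$ then correspond bijectively to the lattice points
$$w_\gamma=\tau\nu+\sum_{j\in J}s_j\nu_j,\qquad\tau>0,\quad0<s_j<1.$$
By (2), $\mu(\gamma)=2h(w_\gamma)-n$, so $1+\frac12\deg\gamma=h(w_\gamma)$.

Each lattice point of $\operatorname{int}C^\vee$ is uniquely the sum of a vector $\tau\nu$, $\tau>0$, and a point of $\partial C^\vee$. The latter has the form $\sum_{j\in J}s_j\nu_j$, with $s_j\ge0$, for some edge $J$. No $s_j$ is an integer, so all are positive and $J$ is unique. Therefore the interior lattice points are exactly the points $w_\gamma+\sum_{j\in J}m_j\nu_j$ with $m_j\in\mathbb Z_{\ge0}$, each occurring once. Summing the $n$ geometric series gives (5). $\blacksquare$

### Lens spaces

Consider $L_p^{2n+1}(\ell_0,\dots,\ell_n)$, with each $\ell_j$ prime to $p$ and $p\mid\sum\ell_j$. Here $d=n+1$ and $K$ is generated by $e(\ell/p)$. The map $\beta^{-1}$ identifies the lattice with $\mathbb Z^{n+1}+\mathbb Z\ell/p$, the cone $C^\vee$ with the positive orthant, and $h$ with the coordinate sum.

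For $k\in\mathbb Z_p$, let $\theta_j(k)\in(0,1]$ be congruent to $k\ell_j/p$ modulo $1$, and put $A(k)=\sum_j\theta_j(k)$. The interior points of class $k$ are $\theta(k)+\mathbb Z_{\ge0}^{n+1}$, so (5) equals $X^{A(k)}/(1-X)$. Hence:

*The class $k$ contains exactly one closed orbit in each even degree $\ge2A(k)-2$, and no others.*

This is [AMM1, Proposition 5.1]. The degree function there takes the value $2A(k)-2$ at the integer $N\in\{1,\dots,p\}$ with $N\equiv k\ell_0 \pmod p$. Its assertions (i)–(iii) follow from $A(k)\ge1$, $A(0)=n+1$, and $A(k)+A(-k)=n+1$ for $k\ne0$.

For example:

| Lens space | $A(1),A(2),A(3),A(4)$ |
|---|---|
| $L_5^{13}(1,1,1,1,2,-2,1)$ | $2,3,4,5$ |
| $L_5^{13}(1,-1,-1,-1,-2,-2,1)$ | $4,3,4,3$ |
| $L_5^{15}(1,1,1,2,-2,-2,-2,1)$ | $3,3,5,5$ |

The first two rows differ as multisets, and no nontrivial automorphism of $\mathbb Z_5$ preserves the third. These are the computations behind Propositions 1.1 and 1.2 of [AMM1]. Those applications also use the contact invariance of the orbit counts, which [AMM1] takes from Bourgeois and Oancea and which we do not revisit.

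### Cosphere bundles of three-dimensional lens spaces

Let $p,q$ be coprime, and take the good cone with normals
$$\nu_1=(q+1,p,1),\quad\nu_2=(0,0,1),\quad\nu_3=(1,0,1),\quad\nu_4=(q,p,1).$$

**Proposition 3** ([AMM1, Theorem 2.15]). *The manifold $M$ is contactomorphic to the unit cosphere bundle $S^*L_p^3(1,q)$.*

We use the quaternionic coordinates of [AMM1], but identify the contact forms directly instead of passing through a prequantization.

*Proof.* The identity component of $K$ is $K_0=\{e(s,s,-s,-s):s\in\mathbb R\}$. The quotient $K/K_0$ is generated by $e(y)$, where $y=(0,q-1,-q,1)/p$. The unit quaternions
$$U=\sqrt2\,(z_1+\mathbf jz_2),\qquad V=\sqrt2\,(z_3+z_4\mathbf j)$$
identify $S$ with $S^3\times S^3$, and $K_0$ acts by $(U,V)\mapsto(Ue^{it},e^{-it}V)$. Map $S$ to the unit tangent bundle of $S^3$ by
$$(U,V)\longmapsto(x,v)=(UV,\ UiV).$$
Use the coordinates $(U,x)$ on the source and $(vx^{-1},x)$ on the target. The map becomes the Hopf map $U\mapsto UiU^{-1}$ times the identity, so it induces a diffeomorphism on $S/K_0$. It pulls back the canonical contact form to
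$$\langle v,dx\rangle=\langle Ui,dU\rangle+\langle iV,dV\rangle=4\lambda.$$
Thus $S/K_0$ is contactomorphic to $S^*S^3$.

The element $e(y)$ acts by
$$U\mapsto e^{\pi i(y_1-y_2)}\,U\,e^{\pi i(y_1+y_2)},\qquad V\mapsto e^{\pi i(y_3+y_4)}\,V\,e^{\pi i(y_3-y_4)}.$$
Since $\sum y_j=0$, the inner factors cancel in both $UV$ and $UiV$. So $e(y)$ acts on $(x,v)$ as the derivative of the isometry
$$x_1+x_2\mathbf j\longmapsto e^{-2\pi iq/p}x_1+e^{2\pi i/p}x_2\mathbf j .$$
In the coordinates $(x_2,\bar x_1)$, this isometry generates the action that defines $L^3_p(1,q)$. $\blacksquare$

To count the orbits, write $w=s_1(1,0,0)+s_2(q,p,0)+(0,0,r)$. The point $w$ is interior exactly when $0<s_1,s_2<r$. It is a lattice point of class $k\in\mathbb Z_p$ exactly when $r\in\mathbb Z$ and $(s_1,s_2)\equiv(-qk/p,\ k/p)$ modulo $\mathbb Z^2$. At height $r\ge1$ there are $r^2$ such interior points if $k\ne0$, and $(r-1)^2$ if $k=0$. So (5) equals
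$$\frac{X(1+X)}{1-X}\quad(k\ne0),\qquad\frac{X^2(1+X)}{1-X}\quad(k=0).$$
Each nontrivial class therefore has one orbit of degree $0$ and two of each even degree $\ge2$. The trivial class has one orbit of degree $2$ and two of each even degree $\ge4$. These are the contact Betti numbers of [AMM1, Section 4].
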